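\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic Manifolds with Large\medskip\\
Automorphism Groups: A Short Proof}\footnote{{\bf Mathematics Subject
Classification:} 32Q45, 32M05, 32M15}\footnote{{\bf Keywords and
Phrases:} Kobayashi hyperbolicity, automorphism groups, bounded
symmetric domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
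By a theorem of Isaev and Krantz, the three-dimensional Siegel space is
the only connected Kobayashi hyperbolic manifold of dimension $n\ge2$
whose automorphism group has dimension $n^2+1$. We give a short proof,
which covers all larger group dimensions at the same time. It shows
directly that the manifold is symmetric, and it needs neither the theory
of Siegel domains nor a list of the large subgroups of $U(n)$.
\end{quotation}

\section{Introduction}

For a connected complex manifold $M$ of complex dimension $n$, write
$\Aut(M)$ for its group of biholomorphisms, with the compact-open
topology. When $M$ is hyperbolic in the sense of Kobayashi, this is a
real Lie group \cite{Ko}, and we denote its dimension by $d(M)$.

The largest possible value of $d(M)$ is $n^2+2n$, which is attained by
the unit ball $B^n$. Isaev and Krantz determined all $M$ with
$d(M)>n^2$. The upper part of this range is covered by
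\cite[Theorem 1.1]{IK}. Here $\Delta=B^1$, and $\simeq$ means
biholomorphic equivalence.

\begin{theorem}\label{high}\sl
Suppose that $M$ is connected and hyperbolic, and that $n\ge2$.
\smallskip

\noindent{\bf (a)} The inequality $d(M)\ge n^2+3$ forces $M\simeq B^n$.
\smallskip

\noindent{\bf (b)} The equality $d(M)=n^2+2$ forces
$M\simeq B^{n-1}\times\Delta$.
\end{theorem}

The remaining value $n^2+1$ occurs for $n=3$.
\medskip

\noindent{\bf Example.} The complex symmetric $2\times2$ matrices of
operator norm less than $1$ form a bounded symmetric domain
$S\subset\CC^3$, the Siegel space. Its automorphism group is locally
isomorphic to $Sp_4(\RR)$, so $d(S)=10$.
\medskip

The main result of \cite{IK} says that there is no other example.

\begin{theorem}\label{main}\sl
Suppose that $M$ is connected and hyperbolic, and that $n\ge2$.
\smallskip

\noindent{\bf (a)} The equality $d(M)=n^2+1$ is possible only for $n=3$.
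\smallskip

\noindent{\bf (b)} For $n=3$, the equality $d(M)=10$ forces $M\simeq S$.
\end{theorem}

We know of two earlier routes to these theorems. The first is that of
\cite{IK}. It lists the large subgroups of $U(n)$ by representation
theory, applies Nakajima's theorem \cite{N} that every homogeneous
hyperbolic manifold is a Siegel domain, and estimates $d(M)$ from the
graded Lie algebra of \cite{KMO}. Kaup's theorem \cite{Ka} that
$d(M)>n^2$ implies homogeneity shortens this route, but \cite{N} and
\cite{KMO} remain its basis (compare \cite{I3}). The second route avoids
\cite{N}. It passes through the much longer classification, by Isaev
\cite{I2} and Isaev and Kruzhilin \cite{IKru}, of all proper holomorphic
actions of groups of dimension greater than $n^2$. That classification
also starts from a list of subgroups of $U(n)$.

We use none of these results. Instead we prove the following statement
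by elementary Lie theory. Both theorems can then be read off from
\'E.~Cartan's table of symmetric domains, which is also used in
\cite{IK}.

\begin{theorem}\label{sym}\sl
A connected hyperbolic manifold of dimension $n\ge2$ with $d(M)>n^2$ is
biholomorphic to a bounded symmetric domain.
\end{theorem}

The proof turns on one question: is every real subspace of $T_p(M)$ that
is invariant under the isotropy group a complex subspace? If so, the
absence of entire curves makes $\Aut(M)$ semisimple and turns a Cartan
involution into a symmetry of $M$. If not, a dimension count shows that
the isotropy group contains $-\id$ or equals $U(n-1)$, and a few
brackets exclude $U(n-1)$.

Several ingredients have precedents. Lemma \ref{count}(a) reproves
Kaup's homogeneity theorem, by a count of the kind used in \cite{I1}.
Lemma \ref{entire} rests on the classical fact that a non-zero
holomorphic vector field on a hyperbolic manifold cannot be complete in
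complex time \cite{Ka}, \cite{Ko}. Case 1 of Proposition \ref{invol} is
in the spirit of the theorem of Borel and Koszul \cite{Bo}, \cite{Kos}
on bounded domains homogeneous under a semisimple group, and of the fact
that non-compact isotropy irreducible spaces are symmetric
\cite[7.46]{Be}. The use of $-\id$ appears in \cite{IK} and \cite{IKru}.
The latter paper also splits the Lie algebra under the isotropy group,
as we do in Case 2, and its classification includes the isotropy group
that occurs there. The new point is the dichotomy above, which leaves
only this one group to be examined.

Theorem \ref{sym} is proved in Section 2, and Theorems \ref{high} and
\ref{main} are deduced in Section 3.

\section{Proof of Theorem \ref{sym}}

We take three textbook facts for granted.
\medskip

\noindent{\bf (F1)} \cite[Chapters IV, V]{Ko} Let $M$ be connected and
hyperbolic. Then its universal cover is hyperbolic, every holomorphic
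map $\CC\to M$ is constant, and the stabilizer of a point $p$ in
$\Aut(M)$ is compact. This stabilizer acts faithfully on $T_p(M)$ and
preserves a Hermitian inner product, so we regard it as a subgroup of
$U(n)$. In particular, $d(M)\le n^2+2n$.
\medskip

\noindent{\bf (F2)} \cite[Chapter VI]{H} Let $K$ be a compact subgroup
of a connected Lie group with semisimple Lie algebra $\fr g$. Then
$\fr g$ has an involutive automorphism (a Cartan involution) whose fixed
subalgebra contains the Lie algebra of $K$ and is negative-definite for
the Killing form of $\fr g$.
\medskip

\noindent{\bf (F3)} \cite[Chapter VIII]{H} A simply connected Hermitian
symmetric space is biholomorphic to $\CC^k\times Q\times D$, where $Q$
is homogeneous under a compact group of automorphisms and $D$ is a
bounded symmetric domain. Any of the factors may be a point.
\medskip

When a Lie group with Lie algebra $\fr g$ acts on $M$, we put
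$X(q):=\frac{d}{dt}\big|_{t=0}\exp(tX)q$ for $X\in\fr g$, and
$\fr h(q):=\{X(q):X\in\fr h\}$ for a subspace $\fr h\subset\fr g$. Thus
\begin{equation}\label{equiv}
(\Ad(g)X)(gq)=dg\,(X(q)).
\end{equation}

The first lemma is all that we need to know about subgroups of $U(n)$.

\begin{lemma}\label{count}\sl
Let $K\subset U(n)$, $n\ge2$, be a closed subgroup that preserves a real
subspace $V\subset\CC^n$.
\smallskip

\noindent{\bf (a)} If $V\ne\CC^n$, then $\dim_\RR V+\dim K\le n^2$.
\smallskip

\noindent{\bf (b)} If $V$ is not complex, $K$ is connected and
$\dim K\ge(n-1)^2$, then either $-\id\in K$ or $K$ is conjugate to
$U(n-1)\times\{1\}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{count}:} Let $V_0$ be the real
orthogonal complement of $V\cap iV$ in $V$. Then
$$
\CC^n=(V\cap iV)\oplus V_0\oplus iV_0\oplus(V+iV)^\perp .
$$
Put $a:=\dim_\CC(V\cap iV)$, $b:=\dim_\RR V_0$ and
$c:=\dim_\CC(V+iV)^\perp$, so that $a+b+c=n$. The group $K$ preserves
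each summand, and its action on $V_0$ determines its action on $iV_0$.
Hence $K$ embeds in $U(a)\times O(b)\times U(c)$.

In (a) we have $a\le n-1$, and therefore
\begin{align*}
\dim_\RR V+\dim K&\le 2a+a^2+\frac{b(b+1)}2+c^2\\
&\le 2a+a^2+(n-a)^2=n^2-2a(n-1-a)\le n^2 .
\end{align*}

In (b) we have $b\ge1$ and $(n-1)^2\le b(b-1)/2+(n-b)^2$, that is,
$$
(b-1)(4n-2-3b)\le0 .
$$
If $b\ge2$, then $4n-2\le3b\le3n$, so $n=b=2$. In this case
$K=SO(V_0)$, which contains $-\id$. If $b=1$, the connected group $K$
fixes a unit vector of $V_0$. The stabilizer of that vector is conjugate
to $U(n-1)\times\{1\}$, and it equals $K$ by dimension. \qed

Suppose that $M$ is connected and hyperbolic with $d(M)>n^2$. Apply Part
(a) to the stabilizer of any point and the tangent space of its orbit.
It shows that every orbit is open. Hence {\sl the identity component of
$\Aut(M)$ is transitive on $M$}.

The next lemma exploits the absence of entire curves.

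\begin{lemma}\label{entire}\sl
Let $M$ be connected and hyperbolic, and let $\fr h$ be a subalgebra of
the Lie algebra of $\Aut(M)$ that admits an $\ad\fr h$-invariant inner
product (for instance, an abelian subalgebra). If $\fr h(p)$ is a
complex subspace of $T_p(M)$, then $\fr h(p)=0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{entire}:} Let $H$ be the connected
subgroup with Lie algebra $\fr h$. The orbit $N:=Hp$ has complex tangent
spaces, so it is an immersed complex submanifold. By (F1) it carries an
$H$-invariant Hermitian metric, and this metric is complete by
homogeneity. For $X\in\fr h$ and $h\in H$, formula (\ref{equiv}) gives
$$
|X(hp)|=|(\Ad(h^{-1})X)(p)| .
$$
The right-hand side is bounded in $h$, since $\Ad(H)$ preserves an inner
product on $\fr h$. Thus $X$ is a holomorphic vector field of bounded
length on $N$. The commuting real fields $X$ and $iX$ are therefore both
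complete on $N$, and their flows define a holomorphic map $\CC\to M$
with derivative $X(p)$ at the origin. By (F1), $X(p)=0$. \qed

We also use the standard way of integrating an isomorphism of Lie
algebras.

\begin{lemma}\label{integrate}\sl
For $j=1,2$, let a connected Lie group with Lie algebra $\fr g_j$ act
transitively by biholomorphisms on a simply connected complex manifold
$M_j$, and let $p_j\in M_j$. Suppose that $\phi:\fr g_1\to\fr g_2$ is a
Lie algebra isomorphism, that $L:T_{p_1}(M_1)\to T_{p_2}(M_2)$ is a
complex linear isomorphism, and that $\phi(X)(p_2)=L(X(p_1))$ for all
$X\in\fr g_1$. Then some biholomorphism $M_1\to M_2$ sends $p_1$ to
$p_2$ and has differential $L$ there.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{integrate}:} The simply connected
group with Lie algebra $\fr g_1$ acts transitively on $M_1$ and, through
$\phi$, on $M_2$. The stabilizers of $p_1$ and $p_2$ have the same Lie
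algebra. They are connected because the $M_j$ are simply connected, so
they coincide. Hence $gp_1\mapsto gp_2$ is an equivariant
diffeomorphism. Its differential is $L$ at $p_1$, and by equivariance it
is complex linear everywhere. \qed

We can now construct the symmetry.

\begin{proposition}\label{invol}\sl
Let $M$ be a simply connected hyperbolic manifold of dimension $n\ge2$
with $d(M)>n^2$, and let $p\in M$. Then some automorphism of $M$ fixes
$p$ and has differential $-\id$ at $p$.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{invol}:} Let $G$ be the identity
component of $\Aut(M)$, let $K$ be the stabilizer of $p$ in $G$, and let
$\fr g,\fr k$ be their Lie algebras. Since $M=G/K$ is simply connected,
$K$ is connected. Moreover, $\dim K=d(M)-2n\ge(n-1)^2$.
\medskip

\noindent{\bf Case 1.} {\sl Every $K$-invariant real subspace of
$T_p(M)$ is complex.}
\smallskip

Let $\fr a$ be an abelian ideal of $\fr g$. The space $\fr a(p)$ is
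$K$-invariant, hence complex, hence zero by Lemma \ref{entire}. By
(\ref{equiv}) and transitivity, $\fr a$ vanishes at every point, so
$\fr a=0$. Thus $\fr g$ is semisimple.

By (F2), there is a Cartan involution $\theta$ whose fixed subalgebra
$\fr l$ contains $\fr k$. The space $\fr l(p)$ is again $K$-invariant,
hence complex, and minus the Killing form is an invariant inner product
on $\fr l$. So $\fr l(p)=0$ by Lemma \ref{entire}. As
$X+\theta X\in\fr l$, we get $(\theta X)(p)=-X(p)$ for all $X\in\fr g$.
Lemma \ref{integrate}, with $\phi=\theta$ and $L=-\id$, now gives the
required automorphism.
\medskip

\noindent{\bf Case 2.} {\sl Some $K$-invariant real subspace of $T_p(M)$
is not complex.}
\smallskip

By Lemma \ref{count}(b), either $-\id\in K$ and we are done, or
$T_p(M)=\CC^m\times\CC$ with $m=n-1$ and $K=U(m)\times\{1\}$. We show
that the second alternative is impossible.

Choose an $\Ad(K)$-invariant complement to $\fr k$ in $\fr g$.
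Evaluation at $p$ identifies it with $T_p(M)$, so
$$
\fr g=\fr k\oplus\fr e\oplus\fr v ,
$$
where $K$ acts trivially on $\fr e\cong\CC$ and in the standard way on
$\fr v\cong\CC^m$. The element $-\id$ of $U(m)$ acts as $1$ on
$\fr k\oplus\fr e$ and as $-1$ on $\fr v$. Therefore
$$
[\fr e,\fr v]\subset\fr v,\qquad [\fr v,\fr v]\subset\fr k\oplus\fr e .
$$

Let $Z:=i\cdot\id\in\fr u(m)=\fr k$. The vectors of $\fr g$ fixed by $K$
form the subalgebra $\fr c=\RR Z\oplus\fr e$. For $X\in\fr c$, the
operator $\ad X$ on $\fr v$ commutes with $U(m)$, so it is
multiplication by a complex number $\chi(X)$. Since $\chi(Z)=i$ and
$\chi([\fr c,\fr c])=0$, the space
$$
\fr f:=\{X\in\fr c:\chi(X)\in\RR\}
$$
is a two-dimensional subalgebra complementary to $\RR Z$ in $\fr c$.
Thus $\fr k\oplus\fr e=\fr k\oplus\fr f$ and $\fr f(p)=\{0\}\times\CC$.

By Lemma \ref{entire}, neither $[\fr f,\fr f]$ nor $[\fr v,\fr v]$ is
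zero. Let $T$ span $[\fr f,\fr f]$, and define $A\in\fr f$ by
$A(p)=iT(p)$. After multiplying $A$ and $T$ by the same non-zero real
number, we have
\begin{equation}\label{br}
[\fr k,\fr f]=0,\quad [A,T]=2T,\quad [T,v]=0,\quad [A,v]=\lambda v
\qquad(v\in\fr v),
\end{equation}
where $\lambda=\chi(A)$ is real. We choose the last coordinate in
$T_p(M)$ so that $T(p)=(0,2)$ and $A(p)=(0,2i)$.

By the Jacobi identity, $\ad A$ acts as $2\lambda$ on the non-zero
subspace $[\fr v,\fr v]$ of $\fr k\oplus\fr f$. But $\ad A$ acts as $0$
on $\fr k\oplus\RR A$ and as $2$ on $\RR T$. Hence $\lambda=0$ or
$\lambda=1$.
\medskip

{\sl Suppose that $\lambda=0$.} Then $\fr f$ commutes with $\fr v$, and
so with $[\fr v,\fr v]$. As $\fr f$ has trivial center,
$[\fr v,\fr v]\subset\fr k$. Thus $\fr g$ is the direct sum of the
ideals $\fr k\oplus\fr v$ and $\fr f$. The orbit of $p$ under the
connected subgroup with Lie algebra $\fr k\oplus\fr v$ is a complex
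manifold, since $\fr v(p)$ is complex. Let $N$ be its universal cover,
on which the universal cover of that subgroup acts transitively.

Let $\fr f$ act on the upper half-plane $\Pi$, with $A$ and $T$
generating $w\mapsto e^{2t}w$ and $w\mapsto w+2t$. Their values at $i$
are $2i$ and $2$. Lemma \ref{integrate} gives $M\simeq N\times\Pi$, with
$\fr f(p)$ corresponding to $T_i(\Pi)$. The hyperbolic rotations of
$\Pi$ about $i$ then belong to $K$ and act non-trivially on $\fr f(p)$.
This contradicts $K=U(m)\times\{1\}$.
\medskip

{\sl Suppose that $\lambda=1$.} Then $[u,v]=\omega(u,v)T$ for
$u,v\in\fr v$, where $\omega$ is a non-zero $U(m)$-invariant real
alternating form. Consequently
\begin{equation}\label{heis}
[u,v]=2\kappa\im\langle u,v\rangle\,T,\qquad \kappa\in\RR\setminus\{0\},
\end{equation}
where $\langle u,v\rangle=\sum u_j\overline{v}_j$. Consider the
contractible domain
$$
D_\kappa:=\{(z,w)\in\CC^m\times\CC:\ \im w>\kappa|z|^2\},
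$$
and assign affine vector fields to the elements of $\fr g$ as follows:
$$
\begin{array}{ll}
B\mapsto(Bz,0)\quad(B\in\fr k),\qquad&
u\mapsto(u,\,2i\kappa\langle z,u\rangle)\quad(u\in\fr v),\\[1mm]
A\mapsto(z,2w),& T\mapsto(0,2).
\end{array}
$$
The bracket in the Lie algebra of the affine group is
$[X,Y]=dX(Y)-dY(X)$. With this bracket the fields satisfy (\ref{br})
with $\lambda=1$, as well as (\ref{heis}) and $[B,u]=Bu$. So they span a
copy of $\fr g$.

Their flows multiply $\im w-\kappa|z|^2$ by positive constants, and
therefore preserve $D_\kappa$. The group they generate is transitive on
$D_\kappa$: the fields $u$ move any point to $\{z=0\}$, where $A$ and
$T$ act transitively. Finally, the values of the fields at $(0,i)$ agree
with the values at $p$ of the corresponding elements of $\fr g$. By
Lemma \ref{integrate}, $M\simeq D_\kappa$.

If $\kappa<0$, then $D_\kappa$ contains $\CC^m\times\{i\}$ and is not
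hyperbolic. If $\kappa>0$, the Cayley transform gives $M\simeq B^n$, and
then $K=U(n)$. Either way we have a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{sym}:} Let $\widetilde M$ be the
universal cover of $M$. It is hyperbolic by (F1). The complete
holomorphic vector fields on $M$ lift to $\widetilde M$, so
$d(\widetilde M)\ge d(M)>n^2$. The lifted fields generate a group
$\widetilde G$ that commutes with all deck transformations. Since $M$ is
homogeneous, the orbits of $\widetilde G$ are open, so $\widetilde G$ is
transitive.

The full group $\Aut(\widetilde M)$ is transitive with compact
stabilizers, so it preserves a Hermitian metric. By Proposition
\ref{invol}, $\widetilde M$ with this metric is a Hermitian symmetric
space. In the decomposition (F3), the factors $\CC^k$ and $Q$ are points
by Lemma \ref{entire}, applied to the translations of $\CC^k$ and to the
compact group acting on $Q$. Hence $\widetilde M$ is a bounded symmetric
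domain $D\subset\CC^n$.

It remains to see that every deck transformation $\gamma$ is the
identity. This is a known property of Clifford translations \cite{W},
and here is a direct argument with normal families. Let $\ell$ be a
coordinate function on $D$, put $f:=\ell\circ\gamma-\ell$, and fix
$q\in D$. Choose $g_j\in\widetilde G$ with $|f(g_jq)|\to\sup_D|f|$. By
Montel's theorem we may assume that $\ell\circ g_j$ converges to a
bounded holomorphic function $h$. Since $g_j$ commutes with $\gamma$,
$$
f\circ g_j\longrightarrow h\circ\gamma-h .
$$
The limit attains its maximum modulus $\sup_D|f|$ at $q$, so it is a
constant $\delta$ with $|\delta|=\sup_D|f|$. Now
$h(\gamma^kq)=h(q)+k\delta$ is bounded in $k$. Hence $\delta=0$ and
$f=0$. As $\ell$ was arbitrary, $\gamma=\id$, and $M\simeq D$. \qed

\section{Proof of Theorems \ref{high} and \ref{main}}

By \'E.~Cartan's classification \cite[Chapters VIII, X]{H}, every
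bounded symmetric domain is a product of irreducible ones, $d$ is
additive over the factors, and the irreducible domains are those in the
table below.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|}
\hline
domain & $n$ & $d$\\ \hline
$B^n$, \ $n\ge1$ & $n$ & $n^2+2n$\\ \hline
$S=III_2$ & $3$ & $10$\\ \hline
$I_{k,l}$, \ $2\le k\le l$ & $kl$ & $(k+l)^2-1$\\ \hline
$II_k$, \ $k\ge5$ & $k(k-1)/2$ & $k(2k-1)$\\ \hline
$III_k$, \ $k\ge3$ & $k(k+1)/2$ & $k(2k+1)$\\ \hline
$IV_n$, \ $n\ge5$ & $n$ & $(n+1)(n+2)/2$\\ \hline
$V$ & $16$ & $78$\\ \hline
$VI$ & $27$ & $133$\\ \hline
\end{tabular}
\end{center}

Every row after the first two has $d<n^2$. For type $I$ this follows
from $k+l\le kl$. For types $II$ and $III$ we have $n\ge2k$ and
$d<4k^2$. The last three rows are immediate.

\begin{lemma}\label{list}\sl
A bounded symmetric domain $D$ of dimension $n\ge2$ with $d(D)>n^2$ is
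biholomorphic to $B^n$, to $B^{n-1}\times\Delta$, or to $S$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{list}:} We use induction on $n$. The
table settles the irreducible case. Otherwise $D=D_1\times D_2$, with
factors of dimensions $1\le n_1\le n_2$, and
$$
n^2<d(D_1)+d(D_2)\le n_1^2+n_2^2+2n .
$$
This says that $n_1n_2<n_1+n_2$. So $n_1=1$, $D_1\simeq\Delta$, and
$$
d(D_2)\ge n^2+1-3=n_2^2+2n_2-1 .
$$
If $n_2=1$, then $D_2\simeq\Delta$. If $n_2\ge2$, then
$d(D_2)\ge n_2^2+3$. The induction hypothesis now gives
$D_2\simeq B^{n_2}$, because the other two candidates have $d=n_2^2+2$
and $d=n_2^2+1$. \qed

\noindent{\bf Proof of Theorems \ref{high} and \ref{main}:} In both
theorems the case under consideration has $d(M)>n^2$. By Theorem
\ref{sym} and Lemma \ref{list}, $M$ is then biholomorphic to $B^n$, to
$B^{n-1}\times\Delta$, or, when $n=3$, to $S$. The corresponding values
of $d(M)$ are $n^2+2n$, $n^2+2$ and $n^2+1$. They are distinct for
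$n\ge2$, and all the assertions follow. \qed

\end{document}
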